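\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Hom}{{\rm Hom}}

\begin{document}

\title{On the denseness of distal points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Li and Li proved that the Bernoulli shift $2^G$ over a countable group $G$ has a dense set of distal points exactly when $G$ has an effective point-distal action on a compact metrizable space. We give a short, self-contained proof of this theorem, including all six of their equivalent conditions. The required points of $2^G$ are obtained by rounding a continuous function along the orbit of a distal point. Neither a zero-dimensional extension nor any structure theory is needed. We also apply the method to their results on almost automorphic points and on the point-distal radical.
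\end{abstract}
\maketitle

\section{Introduction}

This paper concerns a question that arose in the work of Xu and Ye on disjointness from minimal systems.

\begin{question}[{\cite[Question (2)]{XY}}]\label{XYQ}
Which countably infinite groups $G$ have the property that distal points are dense in the Bernoulli shift $(2^G,G)$?
\end{question}

Xu and Ye showed that residually finite groups have this property and that the Tarski monster does not. Gao, Li and Li then answered the question in general.

\begin{theorem}[{\cite[Theorem 1.4]{GLL}}]\label{thm:main}
Let $G$ be a countably infinite group. Distal points are dense in $(2^G,G)$ if and only if some compact metrizable space carries an effective point-distal continuous action of $G$.
\end{theorem}

Our purpose is to simplify the proof of Theorem~\ref{thm:main} and of its more detailed form \cite[Theorem 4.5]{GLL}.

The difficulty is to pass from an arbitrary system $X$ to a symbolic one: if $X$ is connected, every continuous map $X\to 2^G$ is constant. In \cite[Lemmas 4.1--4.4]{GLL} this is overcome by changing the space. A double induction produces finer and finer families of disjoint open sets covering a distal orbit. These define an inverse limit of subshifts that extends $X$, and the distal point is lifted to this extension and then mapped into $2^G$. The proof also quotes the Auslander--Ellis theorem, the preservation of distal points under factor maps, and the theorem of Ellis \cite{Ellis73} that the distal points of a metrizable point-distal system are residual.

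We keep the space and give up continuity of the coding. A point is distal exactly when all idempotent ultrafilters fix it, and this property survives any coding that is continuous at the points of its orbit. Since the orbit is countable, such codings are easy to write down. If $x\in X$ is distal and $\psi\colon X\to[0,1]$ is continuous, then
\begin{equation}\label{eq:round}
z(g)=\lfloor \psi(gx)+\theta\rfloor \qquad (g\in G)
\end{equation}
is a distal point of $2^G$ for all but countably many $\theta\in(0,1)$. When $x$ has trivial stabilizer, $\psi$ can be chosen to give $z$ any prescribed finite pattern. Beyond general topology, the argument needs only the Ellis--Numakura lemma, whose short proof we include.

The ingredients are known, and our contribution is the shortcut that they provide. The idempotent criterion is classical; see \cite{AF}, and \cite[Theorem 9.11]{Fur} for its formulation in terms of IP*-recurrence. Formula \eqref{eq:round} is modelled on the Sturmian coding of a rotation, and integer parts are combined with idempotent ultrafilters in \cite{BHK}. The closest precedent is in \cite{GLL} itself, where the proof of Theorem 3.11 obtains almost automorphic points from a totally bounded left-invariant metric on $G$ by choosing a radius outside a countable set of distances. The point here is that such a choice also works for distal points, with no invariant metric.

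Section~\ref{sec:2} proves the idempotent criterion, and Section~\ref{sec:3} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:4} is a supplement, on which that proof does not depend. It applies the same ideas to Theorems 1.3, 1.5 and 1.7 of \cite{GLL}. For the last two of these we still rely, as \cite{GLL} does, on the Veech structure theorem.

\section{Distal Points and Idempotents\label{sec:2}}

In this section we fix our terminology and prove the standard facts about distal points that we need.

\subsection{Distal points}\hfill

Throughout, $G$ is a countable discrete group with identity $e_G$. A {\em system} is a nonempty compact metrizable space $X$ on which $G$ acts by homeomorphisms. Products of systems carry the diagonal action. For a finite set $A$, the action on $A^G$ is $(gz)(h)=z(hg)$. A system is {\em minimal} if all its orbits are dense, and {\em effective} if only $e_G$ acts as the identity map.

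\begin{definition}
Let $X$ be a system with a compatible metric $\rho$.
\begin{enumerate}
\item Points $x,y\in X$ are {\em proximal} if $\inf_{g\in G}\rho(gx,gy)=0$.
\item A point $x$ is {\em distal} if the only point of $\overline{Gx}$ proximal to $x$ is $x$.
\item $X$ is {\em point-distal} if $X=\overline{Gx}$ for some distal point $x$.
\end{enumerate}
\end{definition}

\subsection{Idempotents}\hfill

Let $\beta G$ be the Stone--\v{C}ech compactification of $G$. Whenever $G$ acts by homeomorphisms on a compact Hausdorff space $X$, each orbit map $g\mapsto gx$ extends to a continuous map $p\mapsto px$ from $\beta G$ onto $\overline{Gx}$. For the left translation action on $X=\beta G$, this defines a product $pq$ which is continuous in $p$. In every $X$ we have
$$(pq)x=p(qx).$$
Indeed, this holds for $p,q\in G$, and it extends by continuity first in $q$ and then in $p$. In particular, $\beta G$ is a semigroup. It acts coordinatewise on products of systems. By compactness of $\beta G$, two points $x,y$ of a system are proximal if and only if $px=py$ for some $p\in\beta G$.

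An {\em idempotent} is an element $u\in\beta G$ with $uu=u$.

\begin{lemma}[Ellis--Numakura; see \cite{HS}]\label{lem:EN}
Every nonempty closed subsemigroup of $\beta G$ contains an idempotent.
\end{lemma}

\begin{proof}
By Zorn's lemma and compactness, it contains a minimal nonempty closed subsemigroup $M$. Let $u\in M$. Then $Mu$ is a closed subsemigroup of $M$, so $Mu=M$. Hence $\{p\in M: pu=u\}$ is nonempty. This set is also a closed subsemigroup, so it equals $M$ and contains $u$.
\end{proof}

\begin{lemma}\label{lem:criterion}
A point $x$ of a system is distal if and only if $ux=x$ for every idempotent $u$. In this case $\overline{Gx}$ is minimal.
\end{lemma}

\begin{proof}
If $u$ is an idempotent, then $u(ux)=ux$, so the point $ux\in\overline{Gx}$ is proximal to $x$. If $x$ is distal, it follows that $ux=x$.

Conversely, suppose that every idempotent fixes $x$, and let $y=qx$ be any point of $\overline{Gx}$. The closed subsemigroup $(\beta G)q$ contains an idempotent $rq$, so $x=rqx=ry\in\overline{Gy}$. Thus $\overline{Gx}$ is minimal.

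Suppose in addition that $y$ is proximal to $x$, say $px=py$. By minimality there is $p'\in\beta G$ with $p'(py)=y$. Then $p'p$ belongs to
$$\{s\in\beta G: sx=sy=y\}.$$
This set is a closed subsemigroup, so it contains an idempotent $v$. Therefore $x=vx=y$.
\end{proof}

\begin{corollary}\label{cor:closure}
Translates of distal points are distal. A point of a countable product of systems is distal if all its coordinates are distal.
\end{corollary}

\begin{proof}
Let $x$ be distal, $t\in G$, and $u$ an idempotent. Then $t^{-1}ut$ is an idempotent, so $u(tx)=t(t^{-1}ut)x=tx$. The second assertion holds because idempotents act coordinatewise.
\end{proof}

\section{Denseness of Distal Points\label{sec:3}}

In this section we prove Theorem~\ref{thm:main}. The following observation takes the place of the zero-dimensional extension.

\begin{lemma}\label{lem:round}
Let $X$ be a compact Hausdorff space, $C\subseteq X$ a countable set, and $A=\{0,\dots,k\}$. Every map from a finite subset of $X$ to $A$ extends to a map $f\colon X\to A$ which is continuous at each point of $C$.
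\end{lemma}

\begin{proof}
By the Tietze theorem, the given map has a continuous extension $\psi\colon X\to[0,k]$. Since $C$ is countable, there is $\theta\in(0,1)$ such that $\psi(c)+\theta\notin\mathbb{Z}$ for all $c\in C$. Take $f=\lfloor\psi+\theta\rfloor$.
\end{proof}

Theorem~\ref{thm:main} is the equivalence of (1) and (2) below for $|A|=2$. The conditions are numbered as in \cite[Theorem 4.5]{GLL}, and the product step (4)$\Rightarrow$(5) is taken from there.

\begin{theorem}\label{thm:full}
For a countable group $G$ and a finite set $A$ with at least two elements, the following are equivalent:
\begin{enumerate}
\item Distal points are dense in $A^G$;
\item Some point-distal system is effective;
\item Every $g\neq e_G$ moves a point of some point-distal system;
\item Every $g\neq e_G$ moves a distal point of some point-distal system;
\item Some minimal system contains a distal point with trivial stabilizer;
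\item Some zero-dimensional minimal system contains a distal point with trivial stabilizer.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (6)$\Rightarrow$(2)$\Rightarrow$(3) are immediate.

(3)$\Rightarrow$(4): Suppose that $g$ acts nontrivially on $\overline{Gx}$, where $x$ is distal. By continuity, $g$ moves some point of $Gx$. That point is distal by Corollary~\ref{cor:closure}.

(4)$\Rightarrow$(5): For each $g\neq e_G$ choose a system $X_g$ and a distal point $x_g\in X_g$ moved by $g$. The point $x=(x_g)\in\prod_{g\neq e_G}X_g$ has trivial stabilizer. It is distal by Corollary~\ref{cor:closure}, and $\overline{Gx}$ is minimal by Lemma~\ref{lem:criterion}.

(5)$\Rightarrow$(1): We may assume that $A=\{0,\dots,k\}$. Let $x\in X$ be distal with trivial stabilizer, let $F\subseteq G$ be finite, and let $w\in A^F$. The points $sx$, $s\in F$, are distinct. So Lemma~\ref{lem:round} gives $f\colon X\to A$, continuous at each point of $Gx$, with $f(sx)=w(s)$ for $s\in F$. Define $z\in A^G$ by
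$$z(g)=f(gx).$$
Then $z|_F=w$. Let $u$ be an idempotent and $(g_i)$ a net in $G$ converging to $u$. Then $g_ix\to ux=x$. For each $h\in G$, continuity of $f$ at $hx$ gives
$$(uz)(h)=\lim_i z(hg_i)=\lim_i f(hg_ix)=f(hx)=z(h).$$
Thus every idempotent fixes $z$, and $z$ is distal by Lemma~\ref{lem:criterion}.

(1)$\Rightarrow$(6): For each $g\neq e_G$ choose a distal $x_g\in A^G$ with $x_g(g)\neq x_g(e_G)$, so that $gx_g\neq x_g$. Apply the construction in (4)$\Rightarrow$(5) with $X_g=A^G$. The resulting system lies in a power of $A^G$, so it is zero-dimensional.
\end{proof}

\section{Some Related Results\label{sec:4}}

In this section we apply Lemmas~\ref{lem:criterion} and \ref{lem:round} to the other three theorems stated in the introduction of \cite{GLL}.

\subsection{Almost automorphic points}\hfill

A point $x$ of a system is {\em almost automorphic} if $g_nx\to y$ implies $g_n^{-1}y\to x$, for every sequence $(g_n)$ in $G$. It is immediate that this property passes to translates and to countable products. The group $G$ is {\em maximally almost periodic} (MAP) if it has an injective homomorphism into a compact Hausdorff group.

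\begin{lemma}\label{lem:aa}
Let $\phi\colon G\to K$ be a homomorphism into a compact Hausdorff group, injective on a finite set $F\subseteq G$. Then every $w\in 2^F$ extends to an almost automorphic point of $2^G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:round} there is $f\colon K\to\{0,1\}$, continuous at each point of $\phi(G)$, such that $z=f\circ\phi$ extends $w$. Suppose that $g_nz\to y$ but $g_n^{-1}y\not\to z$. After passing to a subsequence, there is $h\in G$ with $y(hg_n^{-1})\neq z(h)$ for all $n$. Choose a neighborhood $O$ of a cluster point of $(\phi(g_n))$ so small that $f$ is constant on $\phi(h)O^{-1}O$. The set $J=\{n:\phi(g_n)\in O\}$ is infinite, and $z(hg_n^{-1}g_m)=z(h)$ for $n,m\in J$. Letting $m\to\infty$ in $J$ gives $y(hg_n^{-1})=z(h)$, a contradiction.
\end{proof}

The recursion in the next proof adapts an argument of Veech \cite{Veech1}. We also use Weil's theorem \cite{Weil} that a Hausdorff topological group embeds in a compact group if it is totally bounded, that is, covered by finitely many translates of each neighborhood of the identity.

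\begin{theorem}[{\cite[Theorem 1.3]{GLL}}]
Almost automorphic points are dense in $2^G$ if and only if $G$ is MAP.
\end{theorem}

\begin{proof}
If $G$ is MAP, apply Lemma~\ref{lem:aa}. Conversely, let $D\subseteq 2^G$ be a countable dense invariant set of almost automorphic points. The point $x=(y)_{y\in D}$ of $X=(2^G)^D$ is almost automorphic and has trivial stabilizer. Let $U,V$ range over the clopen neighborhoods of $x$, and put $N(U)=\{g:gx\in U\}$. For every $U$ and every sequence $(g_n)$,
\begin{equation}\label{eq:delta}
g_n^{-1}g_m\in N(U)\quad\text{for some } n<m.
\end{equation}
Otherwise, passing to a subsequence with $g_mx\to x'$, we would have $g_n^{-1}x'\notin U$ for all $n$.

We claim that for each $U$ there is $V$ with $N(V)^{-1}N(V)\subseteq N(U)$. If not, put $V_1=X$, and recursively choose $a_n,b_n\in N(V_n)$ with $a_n^{-1}b_nx\notin U$ and set
$$V_{n+1}=b_n^{-1}(V_n\setminus a_nU).$$
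This is again a clopen neighborhood of $x$. Let $g_n=b_1\cdots b_{n-1}a_n$. Since $a_mx\in V_m$ and $b_jV_{j+1}\subseteq V_j$, for $n<m$ we have
$$g_n^{-1}g_mx=a_n^{-1}b_n\cdots b_{m-1}a_mx\in a_n^{-1}b_nV_{n+1}\subseteq X\setminus U.$$
This contradicts \eqref{eq:delta} and proves the claim.

For $t\in G$, invariance of $D$ gives $tx=\sigma(x)$ for a map $\sigma\colon X\to X$ that permutes the factors. As $\sigma$ commutes with the action, $tN(U)t^{-1}=N(\sigma^{-1}(tU))$. Hence the sets $N(U)$ form a neighborhood base at $e_G$ for a group topology on $G$. It is Hausdorff because $x$ has trivial stabilizer, and totally bounded by \eqref{eq:delta}. By Weil's theorem, $G$ is MAP.
\end{proof}

\subsection{Point-distal radicals}\hfill

For a normal subgroup $H$ of $G$ and a compact metrizable group $\Gamma$, the set $\Hom(H,\Gamma)\subseteq\Gamma^H$ is a system under $(g\phi)(h)=\phi(g^{-1}hg)$. Start with $H=G$ and repeatedly replace $H$ by the intersection of the kernels of all distal points of all the systems $\Hom(H,\Gamma)$, taking intersections at limit ordinals. The subgroup at which this process stabilizes is the {\em point-distal radical} of $G$ \cite[Section 5]{GLL}.

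A factor map $\pi\colon X\to Y$, that is, a continuous equivariant surjection, is {\em almost $1$-$1$} if some fiber is a singleton. It is {\em isometric} if there is a continuous $G$-invariant function $d$ on $\{(\xi,\eta):\pi(\xi)=\pi(\eta)\}$ that restricts to a compatible metric on each fiber. We quote the structure theorem in the following form.

\begin{theorem}[Veech \cite{Veech2}, Ellis \cite{Ellis73}]\label{thm:Veech}
Every point-distal system is a factor of the last term of an inverse system $(X_\gamma)_{\gamma\le\alpha}$ of minimal systems, where $\alpha$ is a countable ordinal, $X_0$ is a point, each factor map $\pi_\gamma\colon X_{\gamma+1}\to X_\gamma$ is almost $1$-$1$ or isometric, and $X_\lambda=\varprojlim_{\gamma<\lambda}X_\gamma$ for limit ordinals $\lambda\le\alpha$.
\end{theorem}

The induction below follows \cite[Lemma 5.10]{GLL}. Lemma~\ref{lem:criterion} reduces its isometric step to a short computation.

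\begin{proposition}\label{prop:radical}
Let $H$ be a normal subgroup of $G$ such that, for every compact metrizable group $\Gamma$, the only distal point of $\Hom(H,\Gamma)$ is the trivial homomorphism. Then $H$ acts trivially on every point-distal system.
\end{proposition}

\begin{proof}
Take $(X_\gamma)_{\gamma\le\alpha}$ as in Theorem~\ref{thm:Veech}. If $\pi_\gamma$ is almost $1$-$1$, the points of $X_\gamma$ with a single preimage form a nonempty invariant set, which is $G_\delta$ because fiber diameters are upper semicontinuous. Its preimage in the minimal system $X_\alpha$ is therefore a dense $G_\delta$. By the Baire category theorem, there is $x_\alpha\in X_\alpha$ whose images $x_\gamma\in X_\gamma$ satisfy $|\pi_\gamma^{-1}(x_\gamma)|=1$ whenever $\pi_\gamma$ is almost $1$-$1$.

We show by induction that $x_\gamma$ is fixed by $H$ and by all idempotents. This is clear at $0$ and at limit stages. Assume it for $\gamma$, so that $H$ and all idempotents map $K=\pi_\gamma^{-1}(x_\gamma)$ into itself. If $\pi_\gamma$ is almost $1$-$1$, then $K=\{x_{\gamma+1}\}$ and we are done.

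Otherwise let $d$ witness that $\pi_\gamma$ is isometric. By continuity, $d$ is invariant under $\beta G$. Let $u$ be an idempotent. For $\xi\in K$ we have $d(\xi,u\xi)=d(u\xi,uu\xi)=0$, so $u$ fixes $K$ pointwise. Let $\Gamma$ be the compact metrizable group of isometries of $(K,d)$, and let $\phi\in\Hom(H,\Gamma)$ be given by restriction. For $h\in H$, $\xi\in K$, and a net $(g_i)$ in $G$ converging to $u$,
$$d\big((u\phi)(h)\xi,h\xi\big)=\lim_i d(g_i^{-1}hg_i\xi,h\xi)=\lim_i d(hg_i\xi,g_ih\xi)=d(h\xi,h\xi)=0.$$
Thus $u\phi=\phi$ for every idempotent $u$. By Lemma~\ref{lem:criterion}, $\phi$ is distal, and hence trivial. So $H$ also fixes $K$ pointwise, which completes the induction.

Since $H$ is normal and fixes $x_\alpha$, it fixes every point of the dense orbit $Gx_\alpha$. It therefore acts trivially on $X_\alpha$ and on its factors.
\end{proof}

Recall that $G$ is {\em minimally almost periodic} if all its homomorphisms into compact Hausdorff groups are trivial.

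\begin{corollary}[{\cite[Theorems 1.5 and 1.7]{GLL}}]
Let $G$ be a countable group.
\begin{enumerate}
\item If distal points are dense in $2^G$, then $G$ has trivial point-distal radical.
\item $G$ is minimally almost periodic if and only if all distal points of $2^G$ are constant, if and only if all almost automorphic points of $2^G$ are constant.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Theorem~\ref{thm:full} gives an effective point-distal system. The radical acts trivially on it by Proposition~\ref{prop:radical}.

(2) If $G$ is minimally almost periodic, Proposition~\ref{prop:radical} applies with $H=G$. Every distal point of $2^G$ is then fixed by $G$, and so is constant. The second condition implies the third by the classical fact that almost automorphic points are distal \cite{Veech1}. Finally, suppose that a homomorphism into a compact Hausdorff group is nontrivial at $g$. Lemma~\ref{lem:aa} with $F=\{e_G,g\}$ then gives a nonconstant almost automorphic point.
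\end{proof}

\end{document}
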